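# The asymptotic number of neighborly boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n(k,d)$ be the maximum size of a $k$-neighborly family of boxes in $\mathbb R^d$. We prove that $n(k,d)\sim 2^{k-1}d^k/k!$ for every fixed $k$. This was known only for $k=1$, where it follows from the Graham–Pollak theorem. The result settles all three conjectures of Alon, Grytczuk, Kisielewicz and Przesławski: one is true and two are false. By the same method, the minimum number of products of bicliques that partition $E(K_n)^k$ is $(2^{1-k}+o(1))n^k$. This answers a question of Leader, Milićević and Tan and improves the known bounds in the hypergraph Graham–Pollak problem.

## 1. Introduction

A family of axis-parallel boxes in $\mathbb R^d$ is *$k$-neighborly* if any two members intersect in a set of dimension at least $d-k$ and at most $d-1$. Let $n(k,d)$ be the maximum size of such a family. There are two equivalent definitions [2, 3].

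* $n(k,d)$ is the largest $N$ such that $d$ bicliques (complete bipartite graphs) can cover every edge of $K_N$ at least once and at most $k$ times.
* $n(k,d)$ is the largest number of strings in $\{0,1,*\}^d$ with all pairwise distances between $1$ and $k$. The *distance* of two strings is the number of positions where one has $0$ and the other has $1$.

### Previous results

The Graham–Pollak theorem [6] gives $n(1,d)=d+1$, as Zaks [14] observed. Alon [2] proved that $(d/k)^k\le n(k,d)\le 2(2ed/k)^k$. For fixed $k\ge2$ the best known asymptotic bounds are

$$
(1-o(1))\frac{d^k}{k!}\ \le\ n(k,d)\ \le\ 1+\sum_{i=1}^k2^{i-1}\binom di. \tag{1}
$$

The upper bound is due to Huang and Sudakov [9], who asked for the correct constant. The lower bound is due to Alon, Grytczuk, Kisielewicz and Przesławski [3], who made three conjectures.

1. The maximum $n(k,d)$ is always attained by a *total lamination*, a family obtained by recursively splitting the cube along coordinates.
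2. $n(k,d)\le n(k-1,d-1)+n(k,d-1)$.
3. The limit $\gamma_k=\lim_{d\to\infty}n(k,d)/d^k$ exists.

The second conjecture would give $\gamma_k=1/k!$. Grytczuk, Kisielewicz and Przesławski [7] improved the lower-order terms for $k=2$ and conjectured that their construction, of size $(\frac12+o(1))d^2$, is exactly optimal. For small parameters and for $k$ close to $d$, see [5, 8].

### New results

We show that it is the upper bound in (1) that is asymptotically sharp.

**Theorem 1.** *For every $k\ge1$ there is $\varepsilon_k>0$ such that*
$$
n(k,d)=\frac{2^{k-1}}{k!}\,d^k+O_k\big(d^{\,k-\varepsilon_k}\big).
$$

Thus the least number of bicliques covering every edge of $K_N$ between $1$ and $k$ times is $(1+o(1))(k!\,N/2^{k-1})^{1/k}$. For $k=2$ this is $(1+o(1))\sqrt N$, so the conjecture of [7] is false.

**Corollary 2.** *Conjecture 3 holds with $\gamma_k=2^{k-1}/k!$. For every $k\ge2$, Conjecture 1 fails for all large $d$, and Conjecture 2 fails for infinitely many $d$.*

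**Corollary 3.** *If $k\to\infty$ and $d/k\to\infty$, then $n(k,d)=\big((2e+o(1))\,d/k\big)^k$.*

The method also solves a second problem. A *block* is a set $E(B_1)\times\dots\times E(B_k)$, where the $B_i$ are bicliques. Let $g_k(n)$ be the least number of blocks that partition $E(K_n)^k$. Leader, Milićević and Tan [10] proved that
$$(\tfrac12-o(1))n^2\le g_2(n)\le(\tfrac{14}{15}+o(1))n^2$$
and asked whether the correct constant is $4/5$. Babu [4] recently lowered $14/15$ to $11/12$.

**Theorem 4.** *For every fixed $k\ge1$, $g_k(n)=(2^{1-k}+o(1))\,n^k$.*

Let $f_r(n)$ be the least number of complete $r$-partite $r$-graphs that partition the complete $r$-graph on $n$ vertices, and put $c_r=\limsup_n f_r(n)/\binom n{\lfloor r/2\rfloor}$. Alon [1] proved that $2/\binom{2k}{k}\le c_r\le1$, where $k=\lfloor r/2\rfloor$. Improving on [10, 11], Babu [4] showed that $c_4\le 11/12$, that $c_r=O(r(11/12)^{r/4})$, and that $c_r<1$ for odd $r\ge65$.

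**Corollary 5.** *For $k\ge2$ we have $c_{2k}\le2^{1-k}$ and $c_{2k+1}\le k\,2^{2-k}$. In particular, $c_4\le1/2$, and $c_r<1$ for every odd $r\ge11$.*

### The method

A biclique has one positive and one negative eigenvalue. An optimal biclique partition of a clique makes essential use only of the negative ones. We use both. Proposition 9 turns certain systems of unit vectors for an indefinite form into graphs with small biclique partitions, in such a way that a positive and a negative direction share the same bicliques. Proposition 10 supplies a system of vectors that gains the factor $2^{k-1}$.

Graphs defined by equality patterns, and their decomposition along subcubes, come from Razborov [12] and Huang and Sudakov [9]; see also [13]. The final assembly in Section 4 is the labelling construction of [3].

## 2. Pattern graphs

Let $\operatorname{bp}(G)$ be the least number of bicliques that partition $E(G)$. It is subadditive over edge-disjoint unions. It is at most the size of any vertex set that meets all edges, as a partition into stars shows. It does not increase under blow-ups.

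Fix integers $q,R\ge2$, and put
$$\Omega=[q]^R,\qquad M=q^R,\qquad Q_R=\{0,1\}^R.$$
The *pattern* $\pi(x,y)\in Q_R$ of $x,y\in\Omega$ has a $1$ in the coordinates where $x$ and $y$ differ, and a $0$ elsewhere.

A point $z$ of a cube is *odd* or *even* according to its number of ones. Its *weight* $w(z)$ is $+1$ if it is odd and $-1$ if it is even. The weight of a set is the sum of the weights of its points. A set of weight $0$ is *balanced*. A *domino* is a pair of points that differ in exactly one coordinate.

Let $V$ be a finite set. Put $T[u,v]=Q_R$ for distinct $u,v\in V$, and $T[v,v]=Q_R\setminus\{0\}$. Then

$$
w(T[u,v])=\begin{cases}1,&u=v,\\0,&u\ne v.\end{cases} \tag{2}
$$

A *pattern graph* $G$ on $V\times\Omega$ is specified by sets $G[u,v]=G[v,u]\subseteq T[u,v]$. The vertices $(u,x)$ and $(v,y)$ are adjacent exactly when $\pi(x,y)\in G[u,v]$. For $Z\subseteq T[u,v]$, let $H(u,v;Z)$ be the pattern graph that assigns $Z$ to the pair $u,v$ and the empty set to every other pair.

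**Lemma 6.** *We have $\operatorname{bp}(H(u,v;Z))\le M$. If $Z$ is a domino, then $\operatorname{bp}(H(u,v;Z))\le M/q$.*

*Proof.* The set $\{u\}\times\Omega$ meets every edge, which gives the first bound.

If $Z$ is a domino, delete the coordinate in which its points differ. They become a single pattern $z'\in Q_{R-1}$. If $u=v$, then $z'\ne0$, since $0\notin Z$. So $H(u,v;Z)$ is a blow-up of the graph $H(u,v;\{z'\})$ on $V\times[q]^{R-1}$, to which the first bound applies. ∎

Call a domino *standard* if its points have first coordinate $1$ and differ in the second coordinate. Let $D=\{\alpha,\beta\}$ be a standard domino, with $\alpha$ odd and $\beta$ even. For disjoint $P,N\subseteq V$, define the pattern graph $\Gamma=\Gamma(P,N;D)$ by

$$
\Gamma[u,v]=\begin{cases}
\{\alpha\},&u,v\in P,\\
\{\beta\},&u,v\in N,\\
D,&\text{one of }u,v\text{ is in }P\text{ and the other is in }N,\\
\varnothing,&\text{otherwise.}
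\end{cases}
$$

These sets have weights $1,-1,0,0$, respectively. The next lemma shows that the parts of weight $1$ and $-1$ can share their bicliques.

**Lemma 7.** $\operatorname{bp}(\Gamma(P,N;D))\le M+M/q$.

*Proof.* For $y\in\Omega$, let $B_y$ be the biclique with one side $(P\cup N)\times\{y\}$ and the other side
$$
\{(u,x):u\in P,\ \pi(x,y)=\alpha,\ x_1<y_1\}\ \cup\ \{(u,x):u\in N,\ \pi(x,y)=\beta,\ x_1>y_1\}.
$$
Every edge of $\Gamma$, and every edge of these bicliques, can be written uniquely as $(u,x)(v,y)$ with $u,v\in P\cup N$ and $x_1<y_1$. Such a pair can belong only to $B_x$ or $B_y$. Moreover:

* it belongs to $B_y$ exactly when $u\in P$ and $\pi(x,y)=\alpha$;
* it belongs to $B_x$ exactly when $v\in N$ and $\pi(x,y)=\beta$.

Hence the $M$ bicliques are edge-disjoint subgraphs of $\Gamma$. The edges of $\Gamma$ that they miss are exactly those with
$$
u\in N,\qquad v\in P,\qquad x_1<y_1,\qquad \pi(x,y)\in D.
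$$
This condition does not involve $x_2$ or $y_2$, nor the choice of $u$ within $N$ or of $v$ within $P$. So the missed edges form a blow-up of a bipartite graph with $M/q$ vertices on each side. They can be partitioned into at most $M/q$ bicliques. ∎

By Lemma 6, dominoes have negligible cost when $q$ is large. We now show that, given enough spare coordinates, parity is the only obstruction to completing a set of patterns by dominoes. Theorem 1 needs only the case $k=1$.

**Lemma 8.** *Let $k\ge1$, $r\ge2$ and $R=r+2^{kr-1}$. Identify $Q_r$ with $Q_r\times\{0\}\subseteq Q_R$. Let $T=T_1\times\dots\times T_k\subseteq Q_{kR}$, where each $T_i$ is $Q_R$ or $Q_R\setminus\{0\}$. If $X\subseteq T\cap(Q_r)^k$ and $T\setminus X$ is balanced, then $T\setminus X$ can be partitioned into dominoes.*

*Proof.* First consider the points $(z_1,\dots,z_k)\in T$ with $z_i\notin Q_r$ for some $i\ge2$. None of them lies in $X$. Pair them by flipping the first coordinate of $z_i$, for the least such $i$.

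All other points of $T$ lie in the layers
$$
L_a=(Q_r\times\{a\})\times\prod_{i\ge2}(T_i\cap Q_r),\qquad a\in\{0,1\}^{R-r}.
$$
For $a\ne0$ we have $L_a\subseteq T\setminus X$.

As a subgraph of the cube, $L_a$ is the Cartesian product of $K_2$, $Q_{r-1}$ and the graphs $T_i\cap Q_r$ for $i\ge2$. Each factor has a Hamilton path. For $Q_r\setminus\{0\}$ this holds because $Q_r$ has a Hamilton cycle. A Cartesian product of graphs with Hamilton paths has a Hamilton path. So $L_a$ contains a spanning ladder with at least two rungs, and hence a Hamilton cycle.

It follows that $L_a$ can be tiled by dominoes. It can also be tiled after two points of opposite parity are deleted, since the rest of the cycle consists of paths with an even number of vertices. (This is Gomory's argument for the mutilated chessboard.)

The set $Y=L_0\cap(T\setminus X)$ is balanced, because $T\setminus X$ and all its other parts are balanced. Split $Y$ into at most $2^{kr-1}=R-r$ pairs of points of opposite parity. Match the two points of the $j$th pair with their neighbors in $L_{e_j}$, where $e_j$ is the $j$th unit vector. Each layer $L_a$ with $a\ne0$ has now lost either nothing or two points of opposite parity, so the rest can be tiled. ∎

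## 3. Signed colorings

Suppose that a finite set of colors is partitioned into at most eight *palettes*. A *signed coloring* of $V$ assigns to each $v\in V$ two disjoint sets of colors, $v^+$ and $v^-$, such that

* $v^+\cup v^-$ contains at most one color from each palette, and
* $|v^+|-|v^-|=1$.

Define
$$
\langle u,v\rangle=|u^+\cap v^+|-|u^-\cap v^-|.
$$
Thus $\langle v,v\rangle=1$. A color that is positive for $u$ and negative for $v$ contributes nothing to $\langle u,v\rangle$.

**Proposition 9.** *Suppose that $V$ has a signed coloring with $\kappa$ colors. Let $q\ge2$, $\Omega=[q]^{21}$ and $M=q^{21}$. There is a graph $G$ on $V\times\Omega$ such that:*

1. *each set $\{v\}\times\Omega$ is a clique;*
2. *$\{u\}\times\Omega$ is completely joined to $\{v\}\times\Omega$ whenever $\langle u,v\rangle=0$;*
3. $\operatorname{bp}(G)\le\kappa M+(\kappa+2^{20}|V|^2)M/q$.

*Proof.* The cube $Q_5\subseteq Q_{21}$ contains eight disjoint standard dominoes. Assign a different one to each palette. For a color $\chi$ whose palette has domino $D$, put
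$$
\Gamma_\chi=\Gamma\big(\{v:\chi\in v^+\},\ \{v:\chi\in v^-\};\ D\big).
$$
These graphs are edge-disjoint. Indeed, if $(u,x)(v,y)$ is an edge of $\Gamma_\chi$, then $\pi(x,y)$ determines the palette of $\chi$, and $\chi$ is the only color of $u$ in that palette.

Let $G_0$ be their union. By Lemma 7, $\operatorname{bp}(G_0)\le\kappa(M+M/q)$. By construction,
$$
G_0[u,v]\subseteq Q_5\qquad\text{and}\qquad w(G_0[u,v])=\langle u,v\rangle .
$$

Consider an unordered pair $u,v$ with $u=v$ or $\langle u,v\rangle=0$. By (2), the set $T[u,v]\setminus G_0[u,v]$ is balanced. Lemma 8, with $k=1$, $r=5$ and $R=21$, partitions it into at most $2^{20}$ dominoes. For each such domino $Z$, add the graph $H(u,v;Z)$ to $G_0$.

Doing this for all such pairs gives a graph with properties 1 and 2. No edge is added twice, so Lemma 6 gives property 3. ∎

**Proposition 10.** *Let $s\ge2$ be an integer and $t=s^4$. There is a set $V$ with $|V|\le3s^8$ and a signed coloring of $V$ with at most $t+6s^3$ colors that has the following property. For every $k\ge1$ there is a set $\mathcal C\subseteq V^k$ of size $2^{k-1}t^k$ such that any two distinct tuples $(u_i),(v_i)\in\mathcal C$ satisfy $\langle u_i,v_i\rangle=0$ for some $i$.*

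*Proof.* The indices range over
$$j\in[t],\qquad h\in[s],\qquad a\in[s^3],\qquad b,c\in[s^2].$$
Take a *main palette* of $t$ colors. Enumerate it bijectively in three ways: as $\mu(j)$, as $\mu'(b,c)$, and as $\mu''(h,a)$. Take six further palettes
$$
\{A_a\},\quad\{B_b\},\quad\{C_c\},\quad\{B'_{h,b}\},\quad\{C'_{h,c}\},\quad\{\infty\}.
$$
Together these six contain $3s^3+2s^2+1\le6s^3$ colors.

The set $V$ has an element $\xi_j$ for each $j$. It also has two elements $\varphi_\omega,\psi_\omega$ for each of the $t^2$ quadruples $\omega=(h,a,b,c)$. Color them as follows.

| $v$ | $v^+$ | $v^-$ |
|---|---|---|
| $\xi_j$ | $\{\mu(j)\}$ | $\varnothing$ |
| $\varphi_\omega$ | $\{A_a,B_b,C_c\}$ | $\{\mu'(b,c),\infty\}$ |
| $\psi_\omega$ | $\{B'_{h,b},C'_{h,c}\}$ | $\{\mu''(h,a)\}$ |

This is a signed coloring. The color $\mu(j)$ is positive only for $\xi_j$, so

$$
\langle\xi_j,v\rangle=0\qquad\text{for every }v\ne\xi_j. \tag{3}
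$$

Given quadruples $\omega,\omega'$, let $\delta_h,\delta_a,\delta_b,\delta_c\in\{0,1\}$ indicate agreement in the respective entries. Then
$$
\langle\varphi_\omega,\varphi_{\omega'}\rangle=\delta_a+\delta_b+\delta_c-\delta_b\delta_c-1=\delta_a-(1-\delta_b)(1-\delta_c)
$$
and
$$
\langle\psi_\omega,\psi_{\omega'}\rangle=\delta_h(\delta_b+\delta_c-\delta_a).
$$
On $\{0,1\}^3$ we have the identity
$$
\big(\delta_a-(1-\delta_b)(1-\delta_c)\big)\big(\delta_b+\delta_c-\delta_a\big)=\delta_a\delta_b\delta_c .
$$
To check it, consider the pair $(\delta_a,\delta_b+\delta_c)$. The first factor vanishes at $(0,1)$, $(0,2)$ and $(1,0)$. The second vanishes at $(0,0)$ and $(1,1)$. Both equal $1$ at $(1,2)$. Therefore

$$
\langle\varphi_\omega,\varphi_{\omega'}\rangle\,\langle\psi_\omega,\psi_{\omega'}\rangle=0\qquad\text{whenever }\omega\ne\omega'. \tag{4}
$$

For each $S\subseteq[k]$ of even size, fix a partition of $S$ into ordered pairs. Let $\mathcal C_S$ consist of all tuples that have some $\xi_j$ in each position outside $S$ and some $(\varphi_\omega,\psi_\omega)$ in each pair of positions. All indices are chosen independently, so
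$$|\mathcal C_S|=t^{k-|S|}(t^2)^{|S|/2}=t^k.$$
Let $\mathcal C$ be the union of these $2^{k-1}$ disjoint sets.

Two distinct tuples in the same $\mathcal C_S$ have the required property by (3) or (4). Tuples in $\mathcal C_S$ and $\mathcal C_{S'}$ with $S\ne S'$ have it by (3), applied at any position of $S\triangle S'$. ∎

## 4. Neighborly boxes

### Proof of Theorem 1

The upper bound is the Huang–Sudakov bound in (1). We prove the lower bound.

Apply Proposition 9 to the coloring of Proposition 10, with $q=s^{13}$. Put $\Lambda=tM=s^{277}$. Since $|V|^2/q=O(s^3)$, the resulting graph $G$ satisfies $\operatorname{bp}(G)\le\ell$ for an integer $\ell$ with
$$
\Lambda\le\ell\le(1+O(1/s))\Lambda .
$$

Give each vertex of $G$ a string in $\{0,1,*\}^\ell$, with one position for each biclique of the partition. Write $0$ on one side of the biclique, $1$ on the other side, and $*$ elsewhere. Fill any unused positions with $*$. The strings of adjacent vertices have distance $1$, and all other distances are $0$.

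Let
$$
\mathcal C^*=\big\{((v_1,x_1),\dots,(v_k,x_k)):(v_1,\dots,v_k)\in\mathcal C,\ x_1,\dots,x_k\in\Omega\big\}.
$$
Then $|\mathcal C^*|=2^{k-1}\Lambda^k$. Any two distinct members of $\mathcal C^*$ are adjacent in $G$ in some coordinate. If their tuples in $\mathcal C$ differ, this follows from Proposition 10 and property 2 of Proposition 9. Otherwise it follows from property 1.

Given a large $d$, choose
$$
s=\big\lceil d^{\,k/(277(k+1))}\big\rceil,\qquad m=\lfloor(d-\Lambda)/\ell\rfloor .
$$
Then $\Lambda\ge d^{k/(k+1)}$, and so $\binom mk\le(d/\Lambda)^k\le\Lambda$. The $\Lambda$ strings $0^{j-1}1*^{\Lambda-j}$, $j\in[\Lambda]$, have pairwise distance exactly $1$. Assign a different one of them as a *label* to each $k$-subset of $[m]$.

For each $k$-set $I=\{i_1<\dots<i_k\}\subseteq[m]$ and each $(p_1,\dots,p_k)\in\mathcal C^*$, form a string as follows. It starts with the label of $I$, followed by $m$ segments of length $\ell$. Segment $i_j$ holds the string of the vertex $p_j$, and the other segments hold only $*$. Pad with $*$ to length $d$.

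Consider the strings arising from two different choices. Each segment contributes at most $1$ to their distance.

* If they use the same set $I$, the labels contribute $0$. Only the $k$ segments in $I$ can contribute, and at least one does.
* If they use different sets $I,I'$, the labels contribute $1$. The segments contribute at most $|I\cap I'|\le k-1$.

So all distances lie between $1$ and $k$, and
$$
n(k,d)\ge\binom mk2^{k-1}\Lambda^k .
$$
Finally, $m=\Theta_k(d^{1/(k+1)})$ and $m\Lambda=d\,(1-O_k(1/s+1/m))$. Hence
$$
n(k,d)\ge\frac{2^{k-1}}{k!}\,d^k\big(1-O_k(1/s+1/m)\big).
$$
This proves the theorem with $\varepsilon_k=1/(277(k+1))$. ∎

### Proof of Corollary 2

The first assertion is immediate. Fix $k\ge2$.

If Conjecture 2 held for all large $d$, summing over $d$ would give $\gamma_k\le\gamma_{k-1}/k$. But $\gamma_k=2\gamma_{k-1}/k$.

We turn to Conjecture 1. By the definition in [3], a total lamination is the single all-$*$ string, the whole cube $\{0,1\}^d$, or a family that splits at a coordinate. In the last case no string has $*$ at that coordinate. The strings with $0$ there, and those with $1$ there, each form a total lamination once the coordinate is deleted.

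By induction, a total lamination can be ordered so that whenever $u<v$, some position $i$ has $u_i=0$ and $v_i=1$. Suppose that it is also $k$-neighborly. For each member $u$, define
$$
F_u(x)=\prod_{j=1}^k\Big(j-\sum_{i:\,u_i=0}x_i\Big),\qquad x\in\{0,1\}^d.
$$
Let $x^v$ be the indicator vector of the positions where $v$ has a $1$. Then $F_u(x^u)=k!$, while $F_u(x^v)=0$ for $u<v$. So the $F_u$ are linearly independent functions of degree at most $k$ on $\{0,1\}^d$.

The family therefore has at most $\sum_{i\le k}\binom di=(1+o(1))d^k/k!$ members. By Theorem 1, this is less than $n(k,d)$ for large $d$. ∎

### Proof of Corollary 3

The upper bound is Alon's inequality $n(k,d)\le2(2ed/k)^k$.

For the lower bound, put $\lambda_j=j\,\gamma_j^{1/j}$. By Stirling's formula, $\lambda_j\to2e$. Fix $j$. For $k\ge j^2$, write $k=\sum_i k_i$ with $k_i\in\{j,j+1\}$, and put $d_i=\lfloor k_id/k\rfloor$. The $d_i$ tend to infinity. Concatenating families of strings and applying Theorem 1 for $j$ and $j+1$ gives
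$$
n(k,d)\ge\prod_in(k_i,d_i)\ge\Big(\big(\min(\lambda_j,\lambda_{j+1})-o(1)\big)\frac dk\Big)^k .
$$
Since $j$ is arbitrary, the result follows. ∎

## 5. Products of complete graphs

### Proof of Theorem 4

**Lower bound.** Let $J-I$ be the adjacency matrix of $K_n$. A partition into blocks expresses $(J-I)^{\otimes k}$ as a sum of tensor products of $k$ biclique adjacency matrices. Each summand has $2^{k-1}$ eigenvalues of each sign. The sum has at least $(n-1)^k$ eigenvalues of sign $(-1)^k$. The number of eigenvalues of a given sign is subadditive on real symmetric matrices, so $g_k(n)\ge2^{1-k}(n-1)^k$.

**Upper bound.** Fix $m\ge1$ and put
$$V=\mathbb F_2^m,\qquad \nu=2^m,\qquad r=2m+2,\qquad R=r+2^{kr-1}.$$
Let $K$ be the complete graph on $V\times\Omega$, where $\Omega=[q]^R$, $M=q^R$ and $q\to\infty$.

The cube $Q_r$ contains $\nu^2$ disjoint standard dominoes. Assign a different one, $D_{uv}$, to each ordered pair of distinct elements of $V$, and put $\Gamma_{uv}=\Gamma(\{u\},\{v\};D_{uv})$. Let $W$ consist of the odd points of the remaining $\nu$ dominoes, so that $w(W)=\nu$. Fix $\alpha_0\in W$. We choose two kinds of subsets of $E(K)^k$.

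**(A)** For each $h\in V\setminus\{0\}$, the set $\{u\in V^k:\sum_i u_i\in\{0,h\}\}$ is a union of $2^{1-k}\nu^{k-1}$ cosets of $\{0,h\}^k$. In each of these cosets choose a point $u$ with $\sum_i u_i=h$, and take
$$\prod_{i=1}^kE(\Gamma_{u_i,\,u_i+h}).$$

**(B)** For each $u\in V^k$ with $\sum_i u_i=0$, take
$$E\big(H(u_1,u_1;W)\big)\times\prod_{i=2}^kE\big(H(u_i,u_i;\{\alpha_0\})\big).$$

Any two of these products have edge-disjoint factors in some position, so they are disjoint. By Lemmas 6 and 7, their union can be partitioned into at most

$$
(2^{1-k}\nu^k+\nu^{k-1})(M+M/q)^k \tag{5}
$$

blocks. We show that the rest of $E(K)^k$ needs only $O_{k,m}(M^k/q)$ blocks.

Fix unordered pairs $\{u_i,v_i\}$ in $V$ for $i\in[k]$, allowing $u_i=v_i$. Consider the $k$-tuples of edges whose $i$th edge joins $\{u_i\}\times\Omega$ to $\{v_i\}\times\Omega$. Their tuples of patterns lie in $T=\prod_iT[u_i,v_i]$. Those already covered are exactly the ones whose tuple of patterns lies in a certain set $X\subseteq T\cap(Q_r)^k$.

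We claim that $T\setminus X$ is balanced. Give $(z_1,\dots,z_k)$ the sign $\prod_iw(z_i)$, which differs from its weight in $Q_{kR}$ by the fixed factor $(-1)^{k-1}$. It suffices to show that $T$ and $X$ have the same signed size. By (2), the signed size of $T$ is $1$ if $u_i=v_i$ for all $i$, and $0$ otherwise. A chosen product $\prod_iE(G_i)$ contributes $\prod_iw(G_i[u_i,v_i])$ to the signed size of $X$. There are three cases.

* **Some $u_i\ne v_i$.** Then $G_i[u_i,v_i]$ is always empty or a domino, so every contribution is $0$.
* **All $u_i=v_i$, and $\sum_i u_i=h\ne0$.** Exactly one product contributes. It is of type (A) and comes from the coset $u+\{0,h\}^k$. The point $u$ differs from the chosen point of that coset in an even number of positions, so the contribution is $1$.
* **All $u_i=v_i$, and $\sum_i u_i=0$.** For each of the $\nu-1$ values of $h$, one product of type (A) contributes. The number of differing positions is now odd, so it contributes $-1$. One product of type (B) contributes $\nu$. The total is $1$.

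This proves the claim. By Lemma 8, $T\setminus X$ can be partitioned into dominoes.

The tuples of edges belonging to one such domino form a product $\prod_iE(H(u_i,v_i;Z_i))$, where one $Z_i$ is a domino and the others are singletons. By Lemma 6, this product can be partitioned into at most $M^k/q$ blocks. The total number of dominoes, over all choices of the pairs, is bounded in terms of $k$ and $m$.

Together with (5), this gives
$$
g_k(\nu q^R)\le\big(2^{1-k}+1/\nu+O_{k,m}(1/q)\big)(\nu q^R)^k.
$$
The function $g_k$ is nondecreasing, and the ratio of consecutive numbers $\nu q^R$ tends to $1$. Hence $\limsup_n g_k(n)/n^k\le2^{1-k}+1/\nu$. Now let $m\to\infty$. ∎

### Proof of Corollary 5

We follow the reduction of Leader and Tan [11]. Let $r\in\{2k,2k+1\}$. Split $mt$ vertices into $m$ linearly ordered parts of size $t$. Classify the $r$-sets by their *profile* $(r_1,\dots,r_m)$ of intersection sizes with the parts. The *cost* of a family of $r$-sets is the least number of complete $r$-partite $r$-graphs that partition it.

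Fixing the elements in even positions within each part shows that a profile costs at most $t^{\sum_i\lfloor r_i/2\rfloor}$. So the profiles with $\sum_i\lfloor r_i/2\rfloor<k$ cost $O_{k,m}(t^{k-1})$ in total. Group the other profiles by the vector $(a_i)=(\lfloor r_i/2\rfloor)$, whose entries sum to $k$.

Each group costs at most $(k+1)t^k$. For even $r$, it is a single profile. For odd $r$, at most $k$ of its profiles have their odd entry in a part with $a_i>0$. All its other profiles together cost at most $t^k$, since the extra vertex can range over the union of the parts with $a_i=0$. Hence the groups with some $a_i\ge2$ cost $O_k(m^{k-1}t^k)$ in total.

There remain $\binom mk$ groups, one for each choice of $k$ parts $A_1,\dots,A_k$. If $r=2k$, each costs at most $g_k(t)$.

If $r=2k+1$, the sets in such a group with three vertices in a given $A_i$ cost at most $t\,g_{k-1}(t)$. The sets with a vertex in the complement $U$ of $A_1\cup\dots\cup A_k$ can be included in the case $i=1$ at no extra cost. To do so, use for each $y\in A_1$ the complete $3$-partite $3$-graph with parts
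$$
\{x\in A_1:x<y\},\qquad\{y\},\qquad\{x\in A_1:x>y\}\cup U .
$$
So each of these groups costs at most $k\,t\,g_{k-1}(t)$.

Apply Theorem 4, let $t\to\infty$, and then let $m\to\infty$. Since $f_r$ is nondecreasing, both bounds follow. ∎
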